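\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\elpb}[1]{\mathcal{B}_{q,\lambda}(\widehat{gl}_{#1})_c}
\newcommand{\bR}{\overline{R}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{\bfseries Dynamical centers for $\elpb{2}$\\ from the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Avan, Frappat and Ragoucy that two quadratic traces of Lax matrices are dynamically central in the elliptic quantum algebra $\elpb{2}$ at $c=\pm2$. Each summand of the trace obeys the expected exchange relation up to a multiple of one common operator. The coefficients of this operator are the residues of an elliptic function, so they add up to zero. No crossing relation, partial transposition or shift operator is needed. The same argument applies to $\elpb{n}$ at $c=\pm n$.
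\end{abstract}

\section{Introduction}

At the critical level, a suitably completed quantum affine algebra has a large center. Central elements arise from the quantum trace of a quotient of two Lax matrices \cite{RSTS}, and they lead to deformed Virasoro Poisson algebras \cite{FR}. The usual proof of centrality has two steps, see e.g.\ \cite[Theorem 3.2]{FJMR}. First, the RLL relations move a Lax matrix through the trace, at the price of two $R$-matrices. Second, these are removed by a partial transposition and crossing-unitarity.

Similar results exist for the face-type, or dynamical, elliptic algebras \cite{Felder,JKOS}. Chang, Ding and Wu \cite{CDW} found central elements at $c=-2$ in a Wakimoto realization of elliptic currents. In the RLL presentation of $\elpb{2}$, Avan, Frappat and Ragoucy \cite{AFR} introduced the generating functions
\begin{equation}\label{eq:AFRt}
\begin{split}
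t(z,\lambda)&=\tr\Big(N(\lambda)\,e^{-\sigma_z\partial}\,L^+(q^{-c}z,\lambda)^{-1}\,L^-(z,\lambda)\,e^{\sigma_z\partial}\Big),\\
t^*(z,\lambda)&=\tr\Big(N(\lambda)\,e^{-\sigma_z\partial}\,L^-(q^{c}z,\lambda)^{-1}\,L^+(z,\lambda)\,e^{\sigma_z\partial}\Big).
\end{split}
\end{equation}
Here $e^{\partial}$ shifts the dynamical coordinate $s$ of $\lambda$ by one, $N(\lambda)=\Upsilon(\lambda-\sigma_z)/\Upsilon(\lambda)$ and $\Upsilon(\lambda)=q^{-s}\Theta_p(q^{2s})$. Their main result \cite[Theorem 3.1]{AFR} is that these functions generate ``dynamical centers'':
\begin{equation}\label{eq:AFRthm}
\begin{aligned}
t(z,\lambda)\,L^\pm(y,\lambda)&=L^\pm(y,\lambda)\,t(z,\lambda+\sigma_z)&\qquad&\text{if } c=-2,\\
t^*(z,\lambda)\,L^\pm(y,\lambda)&=L^\pm(y,\lambda)\,t^*(z,\lambda+\sigma_z)&&\text{if } c=2.
\end{aligned}
\end{equation}
Their proof, the only one known to us, follows the two steps above. The second step is long, because transpositions interfere with dynamical shifts. It uses a calculus of row and column shifts, a crossing relation due to Filali, a crossing-unitarity relation derived from it, and a dynamical substitute for the cyclicity of the trace.

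Our purpose is to replace this second step by the residue theorem. We treat the summands of the trace one at a time. Each satisfies \eqref{eq:AFRthm} up to an unwanted term, and the coefficients of the unwanted terms are the residues of a single quotient of theta functions. The critical value of $c$ is the balancing condition that makes this quotient elliptic. The size of the matrices plays no role, so we write the proof for $gl_n$. The case $n>2$ was left open in \cite[Section 4]{AFR}.

Several ingredients are not new. The first step, reproved in Lemma \ref{lem:conj}, is that of \cite{RSTS} and \cite[Lemma 3.3]{AFR}. Dynamical traces were used in \cite{KM} to construct central elements of dynamical reflection equation algebras. The theta function identity \eqref{eq:res} which ends the proof is of a classical type \cite[Chapter XX]{WW}. In substance it is one component of the second inversion relation of Jimbo, Miwa and Okado \cite{JMO}, and such sums of residues are a familiar tool for face models, see e.g.\ \cite{FKQ}. Our contribution is the direct reduction of \eqref{eq:AFRthm} to this one sum.

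Section \ref{sec:alg} fixes the notation and checks two elementary properties of the $R$-matrix. Section \ref{sec:main} contains the theorem and its proof, and Section \ref{sec:concl} mentions what remains open.

\section{The dynamical elliptic quantum algebra $\elpb{n}$}\label{sec:alg}

\subsection{RLL relations}

We fix generic $q,p$ with $0<|q|,|p|<1$, and a value of $\log q$. Let $V=\CC^n$, with basis $|i\rangle$ and matrix units $E_{ij}$. The dynamical parameter is a generic point $\lambda=\sum_i\lambda_i\eps_i$ of $\CC^n$, and $\lambda_{ij}=\lambda_i-\lambda_j$. The argument $\lambda+h^{(k)}$ means $\lambda+\eps_i$ on tensors whose $k$-th factor is $|i\rangle$. For $n=2$ everything depends on $\lambda$ through $s=\lambda_{12}$, and this shift is $s\to s+\sigma_z^{(k)}$.

The generators of $\elpb{n}$ form two invertible $n\times n$ Lax matrices $L^\pm(z,\lambda)$, which obey \cite{JKOS,AFR}
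\begin{equation}\label{eq:RLL}
\begin{split}
R'_{12}(\tfrac{z_1}{z_2})\,L_1^\pm(z_1,\lambda)\,L_2^\pm(z_2,\lambda+h^{(1)})
&=L_2^\pm(z_2,\lambda)\,L_1^\pm(z_1,\lambda+h^{(2)})\,R_{12}(\tfrac{z_1}{z_2}),\\
R'_{12}(q^c\tfrac{z_1}{z_2})\,L_1^+(z_1,\lambda)\,L_2^-(z_2,\lambda+h^{(1)})
&=L_2^-(z_2,\lambda)\,L_1^+(z_1,\lambda+h^{(2)})\,R_{12}(q^{-c}\tfrac{z_1}{z_2}).
\end{split}
\end{equation}
Here $R(z)=R(z,\lambda)$ is given below. The matrix $R'(z)=R(z,\lambda+h)$ is its shift by the Cartan generators of the algebra, which includes $p\to pq^{-2c}$. We use only that $R'$ is invertible.

The setting is that of \cite{AFR}. Scalar coefficients are meromorphic functions of the spectral and dynamical parameters, and they commute with the entries of $L^\pm$. Products of generating functions are handled algebraically, in any completion where they are defined.

\subsection{The $R$-matrix}

Let $(z;p)_\infty=\prod_{k\ge0}(1-zp^k)$ and $\Theta_p(z)=(z;p)_\infty(p/z;p)_\infty(p;p)_\infty$, so that $\Theta_p(pz)=\Theta_p(z^{-1})=-z^{-1}\Theta_p(z)$. The function
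\[
[u]=q^{-u}\,\Theta_p(q^{2u})
\]
is entire and odd. Its zeros are simple and form the lattice $\Lambda=\{u: q^{2u}\in p^{\ZZ}\}$. By the quasi-periodicity of $\Theta_p$,
\begin{equation}\label{eq:bal}
\xi\mapsto\prod_{k=1}^m\frac{[\xi-a_k]}{[\xi-b_k]}\quad\text{is elliptic, i.e.\ $\Lambda$-periodic, when}\quad\sum_{k=1}^m(a_k-b_k)=0.
\end{equation}
With $z=q^{2u}$, the $R$-matrix is $R(z,\lambda)=\rho(z)\,\bR(u,\lambda)$, where
\begin{gather}
\bR(u,\lambda)=\sum_aE_{aa}\otimes E_{aa}+\sum_{a\ne b}\Big(\alpha(u,\lambda_{ab})\,E_{aa}\otimes E_{bb}+\beta(u,\lambda_{ab})\,E_{ab}\otimes E_{ba}\Big),\label{eq:R}\\
\alpha(u,s)=\frac{[u]\,[s+1]}{[u+1]\,[s]},\qquad
\beta(u,s)=\frac{[1]\,[s+u]}{[u+1]\,[s]},\\
\rho(z)=q^{\frac{1-n}{n}}\,\frac{\gamma(q^2z)\,\gamma(q^{2n-2}z)}{\gamma(z)\,\gamma(q^{2n}z)},\qquad
\gamma(z)=\prod_{k\ge0}\frac{(q^{2nk}z;p)_\infty}{(pq^{2n(k+1)}/z;p)_\infty}.
\end{gather}
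For $n=2$ this is the $R$-matrix of \cite{AFR}, normalization included. The entries called $b,\bar b,c,\bar c$ there are $\alpha(u,s)$, $\alpha(u,-s)$, $\beta(u,s)$, $\beta(u,-s)$. For general $n$, the factor $\rho$ is $\rho^+$ of \cite{Konno}.

\begin{lemma}\label{lem:R}
One has $\bR_{12}(u,\lambda)^{-1}=\bR_{21}(-u,\lambda)$. Moreover,
\begin{equation}\label{eq:kappa}
\kappa(u):=\frac{\rho(z)}{\rho(q^{2n}z)}=\frac{[u+1]\,[u+n-1]}{[u]\,[u+n]}=\kappa(-u-n).
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:kappa} follows from $\gamma(z)/\gamma(q^{2n}z)=\Theta_p(z)/(p;p)_\infty$.

Both $\bR_{12}(u,\lambda)$ and $\bR_{21}(-u,\lambda)$ fix $|aa\rangle$. On the span of $|ab\rangle$ and $|ba\rangle$, with $a\ne b$ and $s=\lambda_{ab}$, they act as $B/([s][u+1])$ and $\operatorname{adj}(B)/([s][u-1])$, where $\operatorname{adj}$ is the adjugate and
\[
B=\begin{pmatrix}[u][s+1]&[1][s+u]\\ {[1]}[s-u]&[u][s-1]\end{pmatrix}.
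\]
So the first claim is the Weierstrass identity
\begin{equation}\label{eq:W}
[u]^2[s+1][s-1]-[1]^2[s+u][s-u]=[s]^2[u+1][u-1].
\end{equation}
Its left side is even in $s$ and vanishes at $s=0$. Divided by $[s]^2$, it is therefore an elliptic function of $s$ without poles, hence constant. Setting $s=1$ gives the constant.
\end{proof}

\section{Dynamical centers at $c=\pm n$}\label{sec:main}

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $N_i(\lambda)=\prod_{j\ne i}[\lambda_{ij}-1]/[\lambda_{ij}]$ and
\begin{equation}\label{eq:t}
\begin{aligned}
t(z,\lambda)&=\sum_{i=1}^nN_i(\lambda)\,Q_{ii}(z,\lambda-\eps_i),&\quad Q(z,\lambda)&=L^+(q^{-c}z,\lambda)^{-1}L^-(z,\lambda),\\
t^*(z,\lambda)&=\sum_{i=1}^nN_i(\lambda)\,Q^*_{ii}(z,\lambda-\eps_i),& Q^*(z,\lambda)&=L^-(q^{c}z,\lambda)^{-1}L^+(z,\lambda).
\end{aligned}
\end{equation}
Then, for both signs,
\begin{equation}\label{eq:main}
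\begin{aligned}
t(z,\lambda)\,L_1^\pm(y,\lambda)&=L_1^\pm(y,\lambda)\,t(z,\lambda+h^{(1)})&\qquad&\text{if } c=-n,\\
t^*(z,\lambda)\,L_1^\pm(y,\lambda)&=L_1^\pm(y,\lambda)\,t^*(z,\lambda+h^{(1)})&&\text{if } c=n.
\end{aligned}
\end{equation}
\end{thm}

For $n=2$ this is exactly \eqref{eq:AFRthm}. Indeed $\Upsilon(\lambda)=[s]$, so $N(\lambda)$ has diagonal entries $[s-1]/[s]=N_1(\lambda)$ and $[s+1]/[s]=N_2(\lambda)$. The $i$-th diagonal entry of $e^{-\sigma_z\partial}Q(z,\lambda)\,e^{\sigma_z\partial}$ is $Q_{ii}(z,\lambda-\eps_i)$. Thus \eqref{eq:t} is \eqref{eq:AFRt} written out.

As in \cite{AFR}, one obtains abelian subalgebras.

\begin{cor}
The functions $t(z,\lambda)$ and $t(y,\lambda)$ commute at $c=-n$, and so do $t^*(z,\lambda)$ and $t^*(y,\lambda)$ at $c=n$.
\end{cor}

\begin{proof}
By \eqref{eq:main}, the diagonal matrix $t(z,\lambda+h^{(1)})$ commutes with $Q_1(y,\lambda)$. Take the $(i,i)$ entry and replace $\lambda$ by $\lambda-\eps_i$. This shows that $t(z,\lambda)$ commutes with each summand of $t(y,\lambda)$. The same argument applies to $t^*$.
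\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We treat the four relations \eqref{eq:main} together. Fix generic $y,z$, and let $L(\lambda)$ be either $L^+(y,\lambda)$ or $L^-(y,\lambda)$. Put $K^+(\lambda)=L^+(q^{-c}z,\lambda)$, $K^-(\lambda)=L^-(z,\lambda)$ and
\[
M(\lambda)=K^\pm(\lambda)^{-1}K^\mp(\lambda)\quad\text{for } c=\mp n,
\qquad \tau_i(\lambda)=N_i(\lambda)\,M_{ii}(\lambda-\eps_i).
\]
The sum $\tau(\lambda)=\sum_i\tau_i(\lambda)$ is $t(z,\lambda)$ for $c=-n$, and $t^*(q^{-c}z,\lambda)$ for $c=n$. We must therefore prove
\begin{equation}\label{eq:goal}
\big(L(\lambda)^{-1}\,\tau(\lambda)\,L(\lambda)\big)_{ab}=\delta_{ab}\,\tau(\lambda+\eps_a).
\end{equation}

\begin{lemma}\label{lem:conj}
Let $q^{2u}=q^{-n}y/z$ if $L=L^+$, and $q^{2u}=q^{c-n}y/z$ if $L=L^-$. Then
\begin{equation}\label{eq:conj}
L_1(\lambda+h^{(2)})^{-1}M_2(\lambda)\,L_1(\lambda+h^{(2)})
=\kappa(u)\,\bR_{12}(u,\lambda)\,M_2(\lambda+h^{(1)})\,\bR_{21}(-u-n,\lambda).
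\end{equation}
\end{lemma}

\begin{proof}
For $L=L^+$ and for $L=L^-$ respectively, \eqref{eq:RLL} gives the pair of relations
\begin{align*}
R'_{12}(q^cy/z)\,L_1(\lambda)\,K_2^\pm(\lambda+h^{(1)})&=K_2^\pm(\lambda)\,L_1(\lambda+h^{(2)})\,R_{12}(q^{\pm c}y/z),\\
R'_{21}(z/y)\,K_2^\pm(\lambda)\,L_1(\lambda+h^{(2)})&=L_1(\lambda)\,K_2^\pm(\lambda+h^{(1)})\,R_{21}(q^{-c\mp c}z/y).
\end{align*}
For $c=\mp n$, multiply the relation containing $K^\mp$ on the left by the inverse of the one containing $K^\pm$. The matrix $R'$ cancels, and the left side of \eqref{eq:conj} is found to be, respectively,
\[
R_{12}(q^{2u})\,M_2(\lambda+h^{(1)})\,R_{12}(q^{2u+2n})^{-1},\qquad
R_{21}(q^{-2u})^{-1}\,M_2(\lambda+h^{(1)})\,R_{21}(q^{-2u-2n}).
\]
The factors $\rho$ contribute $\kappa(u)$ to the first expression and $\kappa(-u-n)$ to the second. By Lemma \ref{lem:R}, both equal the right side of \eqref{eq:conj}.
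\end{proof}

A single matrix element of \eqref{eq:conj} gives the exchange relation of one summand.

\begin{lemma}\label{lem:summand}
For all $a,b,i$,
\begin{equation}\label{eq:summand}
\big(L(\lambda)^{-1}\,\tau_i(\lambda)\,L(\lambda)\big)_{ab}
=\delta_{ab}(1-\delta_{ai})\,\tau_i(\lambda+\eps_a)+N_i(\lambda)\,g_{ab}(\lambda_i)\,M_{ab}(\lambda),
\end{equation}
where
\[
g_{ab}(\xi)=-\frac{[1]^2}{[u]\,[u+n]}\;\frac{[\xi-\lambda_a-1-u]\,[\xi-\lambda_b-1+u+n]}{[\xi-\lambda_a-1]\,[\xi-\lambda_b-1]}.
\]
\end{lemma}

\begin{proof}
Replace $\lambda$ by $\lambda-\eps_i$ in \eqref{eq:conj}, and take the matrix element between $\langle ai|$ and $|bi\rangle$. The left side becomes $\big(L(\lambda)^{-1}M_{ii}(\lambda-\eps_i)L(\lambda)\big)_{ab}$. On the right side, \eqref{eq:R} gives
\begin{align*}
\langle ai|\,\bR_{12}(u,\lambda-\eps_i)&=(1-\delta_{ai})\,\alpha(u,\lambda_{ai}+1)\,\langle ai|+\beta(u,\lambda_{ai}+1)\,\langle ia|,\\
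\bR_{21}(u',\lambda-\eps_i)\,|bi\rangle&=(1-\delta_{bi})\,\alpha(u',\lambda_{ib}-1)\,|bi\rangle+\beta(u',\lambda_{bi}+1)\,|ib\rangle,
\end{align*}
with $u'=-u-n$. The cases $a=i$ and $b=i$ are included because $\beta(\,\cdot\,,1)=1$. The middle factor $M_2(\lambda-\eps_i+h^{(1)})$ is diagonal in the first space, so the mixed terms $\alpha\beta$ vanish.

The term $\beta\beta$ is
\[
\kappa(u)\,\beta(u,\lambda_{ai}+1)\,\beta(u',\lambda_{bi}+1)\,M_{ab}(\lambda)=g_{ab}(\lambda_i)\,M_{ab}(\lambda).
\]
The term $\alpha\alpha$ occurs only for $a=b\ne i$. It is then $M_{ii}(\lambda+\eps_a-\eps_i)$ times
\begin{equation}\label{eq:aa}
\kappa(u)\,\alpha(u,\lambda_{ai}+1)\,\alpha(u',\lambda_{ia}-1)
=\frac{[\lambda_{ia}-2]\,[\lambda_{ia}]}{[\lambda_{ia}-1]^2}
=\frac{N_i(\lambda+\eps_a)}{N_i(\lambda)}.
\end{equation}
Multiplying by $N_i(\lambda)$ gives \eqref{eq:summand}.
\end{proof}

\subsubsection*{Final step: the sum of residues}

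Fix $a,b$ and consider
\[
f(\xi)=g_{ab}(\xi)\,\prod_{j=1}^n\frac{[\xi-\lambda_j-1]}{[\xi-\lambda_j]}.
\]
In the balancing condition \eqref{eq:bal}, the factor $g_{ab}$ contributes $u-(u+n)=-n$ and the product contributes $n$. Hence $f$ is elliptic. We list its residues modulo $\Lambda$, omitting the common factor $[1]/[0]'$, where $[0]'$ is the derivative of $[\xi]$ at $0$.

At $\xi=\lambda_i$ the residue is $-N_i(\lambda)\,g_{ab}(\lambda_i)$. If $a\ne b$ there is no other pole, since the factors $j=a$ and $j=b$ cancel the denominator of $g_{ab}$. If $a=b$, a simple pole remains at $\lambda_a+1$. As $\eta\to0$,
\[
f(\lambda_a+1+\eta)\sim\frac{[1]^2}{[\eta]^2}\cdot\frac{[\eta]}{[1]}\,\prod_{j\ne a}\frac{[\lambda_{aj}]}{[\lambda_{aj}+1]},
\]
so its residue is $N_a(\lambda+\eps_a)$. The residues of an elliptic function add up to zero, and therefore
\begin{equation}\label{eq:res}
\sum_{i=1}^nN_i(\lambda)\,g_{ab}(\lambda_i)=\delta_{ab}\,N_a(\lambda+\eps_a).
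\end{equation}
Now sum \eqref{eq:summand} over $i$:
\[
\big(L(\lambda)^{-1}\,\tau(\lambda)\,L(\lambda)\big)_{ab}
=\delta_{ab}\Big(\sum_{i\ne a}\tau_i(\lambda+\eps_a)+N_a(\lambda+\eps_a)\,M_{aa}(\lambda)\Big).
\]
The last term is $\tau_a(\lambda+\eps_a)$. This proves \eqref{eq:goal} and the theorem. \qed

\subsection{Comments}

\begin{rmk}
For $n=2$, identity \eqref{eq:res} can also be checked by hand. Put $s=\lambda_{12}$ and $v=u+1$, and multiply by $[s][v-1][v+1]$. For $(a,b)=(1,2)$ one gets $-[1][v][s+v]+[1][v][s+v]=0$. For $(a,b)=(1,1)$ one gets
\[
[v]^2[s-1]-\frac{[1]^2[s+v][s-v]}{[s+1]}=\frac{[s]^2[v-1][v+1]}{[s+1]},
\]
which is \eqref{eq:W}. The other two cases follow from $s\to-s$. Thus the $2\times2$ determinant that inverts the $R$-matrix is the only addition formula needed for \eqref{eq:AFRthm}.
\end{rmk}

\begin{rmk}
Suppose that $\alpha(u,\lambda_{ab})$ in \eqref{eq:R} is multiplied by a function $\phi_{ab}(\lambda)$, with $\phi_{ab}\,\phi_{ba}=1$. Neither Lemma \ref{lem:R} nor the product \eqref{eq:aa} changes, so the theorem holds with the same weights $N_i$. This covers the twisted matrix $\widetilde R$ of \cite{AFR}, which is the one used in \cite{JKOS}, and the matrix $R^+$ of \cite{Konno}.
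\end{rmk}

\section{Conclusion}\label{sec:concl}

The dynamical centrality of $t$ and $t^*$ follows from one matrix element of a quotient of two RLL relations and one sum of residues. The proof also accounts for the data in the theorem. The weights $N_i(\lambda)$ are proportional to the residues of $\prod_j[\xi-\lambda_j-1]/[\xi-\lambda_j]$. This product fails the balancing condition by $n$, and the critical value of $c$ compensates for it.

Like the original argument, ours is algebraic. It does not decide which completions contain $t$ and $t^*$, a question discussed in \cite[Section 3.4]{AFR}. It would be natural to look for a similar residue proof for traces over fused representations, which would give dynamical analogues of the higher Sugawara operators of \cite{FJMR}.

\end{document}
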